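# All jumps of Hodge and de Rham cohomology in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a discrete valuation ring of characteristic $p>0$. We determine exactly which collections of modules occur as the torsion in the Hodge and de Rham cohomology of a smooth projective $R$-scheme of given dimension. In particular, we determine all possible jumps of the Hodge and de Rham numbers from the generic to the special fibre. The Hodge jumps and the de Rham jumps can be prescribed independently.

## 1. Introduction

Let $R$ be a discrete valuation ring of characteristic $p>0$, with uniformizer $t$. A *family of dimension $n$* is a smooth projective $R$-scheme $X$ of relative dimension $n$ with geometrically connected fibres. Its *jumps* are the differences between the special and generic fibres:
$$\Delta^{i,j}=h^{i,j}(X_s)-h^{i,j}(X_\eta),\qquad \Delta^m=h^m_{\rm dR}(X_s)-h^m_{\rm dR}(X_\eta).$$

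**Previous results.** In mixed characteristic, Suh [Su] constructed surfaces whose geometric genus jumps by an arbitrarily large amount. In characteristic $p$, Cotner and Zavyalov [CZ] constructed a family of surfaces with $\Delta^1=1$. The strongest result I know is due to Kothari [Ko]: for all $n\ge2$ and $e\ge 1$ there is a family of dimension $n$ with
$$\Delta^{i,j}\ge e\quad(1\le i+j\le n-1),\qquad \Delta^m\ge e\quad(1\le m\le n-1).$$
This gives lower bounds, and makes all these numbers jump together. Related work concerns the Hodge numbers of one variety modulo an integer [DP], nonzero Hodge–de Rham differentials [Ch], and the specialization of Hodge–Witt polygons [Ya].

**New results.** We give a complete classification, including the module structure of the torsion that causes the jumps.

**Theorem A.** *Let $R$ be any discrete valuation ring of characteristic $p>0$, and let $n\ge2$. Let $T^{i,j}$ and $T^m$ be $R$-modules of finite length, zero outside the ranges $0\le i,j\le n$ and $0\le m\le 2n$. There is a family $X$ of dimension $n$ with*
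$$H^j(X,\Omega^i_{X/R})_{\rm tors}\cong T^{i,j},\qquad H^m_{\rm dR}(X/R)_{\rm tors}\cong T^m\qquad\text{for all }i,j,m$$
*if and only if the following conditions hold.*

1. *$T^{i,j}\cong T^{n-i,\,n+1-j}$ and $T^m\cong T^{2n+1-m}$ for all integers $i,j,m$.*
2. *$T^{0,1}=T^1=0$.*
3. *Each $T^m$ is a direct sum of modules of the form $R/t^{pe}$.*

*When they hold, $X$ can be chosen with very ample canonical bundle.*

Let $\tau^{i,j}$ and $\tau^m$ count the cyclic summands of $T^{i,j}$ and $T^m$. The universal coefficient theorem gives the numerical form of the theorem.

**Corollary B.** *Integers $\Delta^{i,j},\Delta^m$ are the jumps of a family of dimension $n\ge 2$ if and only if*
$$\Delta^{i,j}=\tau^{i,j}+\tau^{i,j+1},\qquad \Delta^m=\tau^m+\tau^{m+1}$$
*for nonnegative integers $\tau^{i,j},\tau^m$, zero outside the above ranges, such that*
$$\tau^{i,j}=\tau^{n-i,n+1-j},\qquad \tau^m=\tau^{2n+1-m},\qquad \tau^{0,1}=\tau^1=0.$$

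Here are some special cases.

- Take every $\tau$ that is not forced to vanish equal to $e$. Then every Hodge and de Rham number of total degree $1,\dots,2n-1$ jumps by at least $e$. This contains Kothari's theorem and includes the middle degree.
- The de Rham numbers can jump by arbitrarily large amounts while all Hodge numbers stay constant, and conversely.
- For surfaces, $(\Delta^{0,1},\Delta^{1,0},\Delta^1)$ can be any triple of nonnegative integers.

We do not prescribe the Hodge numbers of $X_\eta$, and we make no claim in mixed characteristic.

**Method.** Like [CZ, Ko], we approximate a classifying stack by a projective scheme. This method goes back to Godeaux, Serre and Raynaud; its Hodge-theoretic form is due to Antieau–Bhatt–Mathew [ABM], building on Totaro [To]. To prescribe the torsion exactly, two sources of unwanted torsion must be removed.

First, torsion in one degree of $H^*(BG)$ normally produces torsion in many others. We therefore let $G$ vary over a projective curve, in the spirit of Moret-Bailly's families [MB]. The relative cohomology of $BG$ then consists of vector bundles on the curve. We make the unwanted ones so positive that they have no $H^1$ (§§4–5).

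Second, in a Godeaux–Serre variety the hyperplane class copies $T^{i,j}$ into $T^{i+1,j+1}$ whenever $i+j+2\le n$. We use a weighted approximation in which this does not happen (§§6–7).

## 2. Necessity and a reduction

Let $X$ be a family of dimension $n$. Serre duality and relative Poincaré duality [St] give
$$R\Gamma(X,\Omega^{n-i})\simeq R\Gamma(X,\Omega^i)^\vee[-n],\qquad R\Gamma_{\rm dR}(X/R)\simeq R\Gamma_{\rm dR}(X/R)^\vee[-2n].$$
For a perfect complex $K$ over $R$, the torsion of $H^j(K^\vee)$ is isomorphic to that of $H^{1-j}(K)$. This proves (1). Condition (2) holds because $h^{0,0}=h^0_{\rm dR}=1$ on both fibres.

For (3) we may complete $R$, so that $R=k[[t]]$. The Gauss–Manin connection gives an additive operator $\nabla$ on $H^m_{\rm dR}(X/R)$ satisfying the Leibniz rule for $d/dt$. If $x$ generates a direct summand $R/t^e$, then
$$0=\nabla(t^ex)=et^{e-1}x+t^e\nabla x.$$
Projecting to that summand gives $et^{e-1}=0$ in $R/t^e$. Hence $p\mid e$.

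The rest of the paper proves sufficiency. Every $R$-module of finite length comes from $\mathbf F_p[t]_{(t)}$, over which $R$ is flat. By base change **we assume from now on that $R=\mathbf F_p[t]_{(t)}$**. By (1), it suffices to realize $T^{i,j}$ for $i+j\le n$ and $T^m$ for $m\le n$. Note that (1) forces $T^{i,0}=T^0=0$.

The Hodge and de Rham cohomology of a smooth stack $\mathcal Y$ are defined by descent from smooth covers [To; ABM, §2]. We write $\Omega^i_{\mathcal Y}=\bigwedge^iL_{\mathcal Y/R}$.

## 3. The relative cohomology of $BG$

Let $S$ be a noetherian $\mathbf F_p$-scheme with absolute Frobenius $F$. Let $G$ be a finite locally free commutative $S$-group scheme, with Cartier dual $G^D$ and co-Lie complex $\ell_G$. Put
$$\mathfrak n_G=H^{-1}(\ell_G),\quad \omega_G=H^0(\ell_G),\quad \mathfrak a_G=H^0(\ell_{G^D}^\vee),\quad \mathfrak b_G=H^1(\ell_{G^D}^\vee).$$
Thus $\mathfrak a_G=\mathcal Hom(G,\mathbf G_a)$. Differentiation at the identity gives a map $\partial:\mathfrak a_G\to\omega_G$. Call $G$ *good* if these four sheaves and $\operatorname{coker}\partial$ are locally free.

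Write $\mathcal H^{i,j}(G)$ and $\mathcal H^m_{\rm dR}(G)$ for the relative Hodge and de Rham cohomology sheaves of $BG\to S$. Put $\mathcal H^m_{\rm Hdg}=\bigoplus_{i+j=m}\mathcal H^{i,j}$.

**Lemma 3.1.** *Let $G$ be good, and let $\mathcal H^*$ denote $\mathcal H^*_{\rm Hdg}(G)$ or $\mathcal H^*_{\rm dR}(G)$.*

*(a) Each $\mathcal H^m$ is a vector bundle, $\mathcal H^0=\mathcal O_S$, and the algebra $\mathcal H^*$ is generated in degrees $1$ and $2$. There is an exact sequence of vector bundles*
$$0\to\mathcal Q\to\mathcal H^2\to{\textstyle\bigwedge^2}\mathcal H^1\to0.$$

*(b) $\mathcal H^{1,0}=\mathfrak n_G$, $\mathcal H^{0,1}=\mathfrak a_G$, and $\mathcal Q_{\rm Hdg}=\omega_G\oplus\mathfrak b_G$.*

*(c) There is an exact sequence*
$$0\to\mathfrak n_G\to\mathcal H^1_{\rm dR}\to\mathfrak a_G\xrightarrow{\partial}\omega_G\to\mathcal Q_{\rm dR}\to\mathfrak b_G\to0,$$
*and a map $F^*\mathfrak a_G\to\mathcal H^1_{\rm dR}$ that is injective on every fibre.*

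*All of this is natural in $G$ and compatible with flat base change. Products of good groups are good and satisfy the Künneth formula.*

*Proof.* We use abelian schemes, as in [BBM] and [Mo]. By Raynaud's theorem [BBM, Théorème 3.1.1], Zariski locally on $S$ there is an exact sequence $0\to G\to A\to A'\to0$ with $A,A'$ abelian schemes. In either theory their cohomology algebras are exterior algebras on vector bundles $V,V'$ of primitive classes of degree one [BBM, §2.5]. Let $\rho:V'\to V$ be the pullback map, with kernel $N$ and cokernel $\mathcal Q$.

The isogeny and its dual give
$$\ell_G\simeq[\omega_{A'}\to\omega_A],\qquad \ell_{G^D}^\vee\simeq[H^1(A',\mathcal O)\to H^1(A,\mathcal O)].$$
So in the Hodge case $N=\mathfrak n_G\oplus\mathfrak a_G$ and $\mathcal Q=\omega_G\oplus\mathfrak b_G$. In the de Rham case, the snake lemma for the Hodge filtrations gives the sequence in (c), with $N$ in place of $\mathcal H^1_{\rm dR}$.

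We check that the connecting map is $\pm\partial$. The class of $\chi:G\to\mathbf G_a$ is a Čech cocycle $(g_{ij})$ on $A'$ whose pullback to $A$ is $(h_i-h_j)$, where $h_i(a+\gamma)=h_i(a)+\chi(\gamma)$. A de Rham lift $(g_{ij},\eta_i)$ pulls back to the class of the global form $\eta_i|_A-dh_i$. This form restricts to $-d\chi$ on $G$.

The conjugate filtration is a functorial subbundle $F^*H^1(A',\mathcal O)\subset H^1_{\rm dR}(A'/S)$. It gives the fibrewise injection $F^*\mathfrak a_G\to N$.

In both theories $\mathcal Q$ is locally free, because $G$ is good. So locally $V'=N\oplus I$ and $V=I\oplus\mathcal Q$, with $\rho$ the identity on $I$. The smooth cover $A'\to[A'/A]=BG$ gives a multiplicative spectral sequence with $E_1^{k,m}=H^m(A^k\times A')$. Its first page is the cobar complex of the $\bigwedge V$-comodule $\bigwedge V'$. As a cosimplicial algebra, this is the tensor product of three factors:

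- the constant algebra $\bigwedge N$;
- the cobar complex of $\bigwedge I$ coacting on itself, with cohomology $\mathcal O_S$;
- the cobar complex of $\bigwedge\mathcal Q$ with trivial coefficients, with cohomology $\operatorname{Sym}\mathcal Q$ by Koszul duality.

Hence $E_2=\bigwedge N\otimes\operatorname{Sym}\mathcal Q$, with $N$ in bidegree $(0,1)$ and $\mathcal Q$ in bidegree $(1,1)$. Since $E_2^{k,0}=0$ for $k>0$, all further differentials vanish on these generators. The sequence therefore degenerates. This gives $\mathcal H^1=N$, statement (a), and the Künneth formula.

The identifications are functorial in the resolution. Given $G_1\to G_2$ and embeddings $G_i\subset A_i$, the embedding $G_1\subset A_1\times A_2$ maps to both. So the identifications are independent of choices, glue over $S$, and are natural. ∎

A *graded* group scheme is one whose Hopf algebra has a $\mathbf Z$-grading, called the grading by *weight*. Equivalently, $\mathbf G_m$ acts on it by automorphisms. By naturality over $S\times\mathbf G_m$, all sheaves and maps in Lemma 3.1 are then graded. The functor $F^*$ multiplies weights by $p$.

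## 4. Three kinds of group schemes on a curve

Let $C_0/\mathbf F_p$ be the smooth projective curve $y^2=f(x)$, with $f$ separable of degree $2p+3$, if $p$ is odd. If $p=2$, take $y^2+y=x^7$. In both cases $C_0$ has genus $p+1$ and a rational Weierstrass point $\infty$. Put $C=C_0\otimes R$ and $\mathcal O(d)=\mathcal O_C(d\infty)$. Then
$$\Omega_C:=\Omega^1_{C/R}\cong\mathcal O(2p).$$
Let $F$ be the absolute Frobenius of $C$, and let $\Phi=F_{C_0}\times\mathrm{id}_R$ be the relative Frobenius. Thus $F^*t=t^p$ and $\Phi^*t=t$. Quasi-coherent cohomology on $C$ vanishes in degrees $\ge2$.

For a vector bundle $E$ on $C$, write $E\ge\mu$ if $E|_{C_0}$ has a finite filtration by subsheaves whose graded pieces are quotients of line bundles of degree at least $\mu$. This property passes to quotient bundles and extensions. If $E\ge\mu$ and $E'\ge\mu'$, then
$$E\otimes E'\ge\mu+\mu',\qquad F^*E\ge p\mu,\qquad \Phi^*E\ge p\mu.$$
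Serre duality on $C_0$ and Nakayama's lemma give
$$E\ge2p+1\ \Longrightarrow\ H^1(C,E)=0.\tag{4.1}$$

**Proposition 4.1.** *Let $K$ be a vector bundle on $C$, let $d\in\mathbf Z$, and let $\mu>0$. For each of the three types below there is a good graded group scheme $G/C$ with the indicated graded surjection, whose target has weight $p^2d$:*
$$\text{type }(1,0):\ \mathcal H^{1,0}(G)\to K;\qquad \text{type }(0,1):\ \mathcal H^{0,1}(G)\to K;\qquad \text{type dR}:\ \mathcal H^1_{\rm dR}(G)\to F^*K.$$
*The kernel of this surjection is $\ge\mu$. So are the other two of the bundles $\mathcal H^{1,0},\mathcal H^{0,1},\mathcal H^1_{\rm dR}$, and so are $\mathcal Q_{\rm Hdg}$ and $\mathcal Q_{\rm dR}$.*

*Proof.* Choose a presentation $\mathcal O(-pm_0)^{r_0}\to\mathcal O(-pm_1)^{r_1}\to K^\vee\to0$ with $m_0,m_1\ge\mu$. Put $E_i=\mathcal O(m_i)^{r_i}$. Dualizing gives an exact sequence
$$0\to K\to F^*E_1\xrightarrow{\varphi}F^*E_0$$
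with $\operatorname{coker}\varphi$ locally free. By Lemma 3.1, the assertion about $\mathcal Q$ follows whenever $\omega_G\ge\mu$ and $\mathfrak b_G\ge\mu$.

We first recall a standard construction. For a vector bundle $E$ and a map $\psi:F^*E\to E$ with locally free cokernel, put
$$G(E,\psi)=\operatorname{Spec}\big(\operatorname{Sym}E/(x^p-\psi(F^*x):x\in E)\big),$$
with $E$ primitive. Its co-Lie complex is $[F^*E\xrightarrow{\psi}E]$. Its Cartier dual is the height one group with Lie algebra $E$ and $p$-operation $\psi$ [SGA3, VII$_A$, §7]. The algebra of this dual is locally $\mathcal O[x_1,\dots,x_r]/(x_i^p)$, so the dual has $\omega=E^\vee$ and $\mathfrak n=F^*E^\vee$. We obtain:

| group | $\mathfrak n$ | $\omega$ | $\mathfrak a$ | $\mathfrak b$ | $\partial$ | $\mathcal H^1_{\rm dR}$ |
|---|---|---|---|---|---|---|
| $G(E,\psi)$ | $\ker\psi$ | $\operatorname{coker}\psi$ | $E$ | $F^*E$ | projection | $F^*E$ |
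| $G(E,\psi)^D$ | $F^*E^\vee$ | $E^\vee$ | $\ker\psi^\vee$ | $\operatorname{coker}\psi^\vee$ | inclusion | $F^*E^\vee$ |

Both groups are good, and the last column follows from Lemma 3.1(c). In the first row, $F^*\mathfrak a\to\mathcal H^1_{\rm dR}$ is a fibrewise injection between bundles of equal rank. In the second, $\partial$ is injective.

**Type $(1,0)$.** Give $E_0,E_1$ weight $pd$, and put $E=E_1\oplus F^*E_0$. Let $\psi$ be $\varphi$ on $F^*E_1$ and zero on $F^{2*}E_0$. Then $\ker\psi=K\oplus F^{2*}E_0$. By the table, $G(E,\psi)$ has the required properties.

**Type $(0,1)$.** With the same weights, put $E^\vee=F^*E_1\oplus E_0$. Let $\psi^\vee:E^\vee\to F^*E^\vee$ be $\varphi$ on $F^*E_1$ and zero on $E_0$. Then $\ker\psi^\vee=K\oplus E_0$, and $G(E,\psi)^D$ has the required properties.

**Type dR.** Let $W_2$ be the group of Witt vectors of length two. Over $\mathbf F_p$ define
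$$U_1=\{(u,x)\in W_2:u^{p^2}=x^{p^2}=0\},\qquad U_0=\{(v,y):v^{p^2}=y^p=0\}.$$
The group law on $U_0$ is the one for which $v\in\mathbf G_a$ and $(v^p,y)\in W_2$ are homomorphisms. Both groups are graded, with $u,x,v,y$ of weights $1,p,1,p^2$.

Use the resulting $\mathbf G_m$-action to twist $U_i$ by $\mathcal O(m_i)$. Let $\widetilde G$ be the product of $r_1$ twisted copies of $U_1$ and $r_0$ twisted copies of $U_0$. Its local coordinates $(u_i),(x_i),(v_j),(y_j)$ span $E_1,F^*E_1,E_0,F^{2*}E_0$ respectively. Multiply all weights by $d$.

The functions
$$c_i=u_i^p-\sum_j\varphi_{ji}v_j^p$$
are primitive and satisfy $c_i^p=0$. They define a homomorphism $\widetilde G\to U:=G(F^*E_1,0)$. It is faithfully flat: the monomials in $u,x,v,y$ with exponents less than $p,p^2,p^2,p$ respectively form a local basis of $\mathcal O_{\widetilde G}$ over $\mathcal O_U$. Let $G$ be its kernel. Locally,
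$$\mathcal O_G=\mathcal O_C[u,x,v,y]/(c_i,\ x_i^{p^2},\ v_j^{p^2},\ y_j^p).$$
This is a complete intersection whose equations have zero differential over $C$. Hence
$$\omega_G=E_1\oplus F^*E_1\oplus E_0\oplus F^{2*}E_0,\qquad \mathfrak n_G=F^*E_1\oplus F^{3*}E_1\oplus F^{2*}E_0\oplus F^{3*}E_0.$$

The triangle of co-Lie complexes of the dual groups gives an exact sequence
$$0\to\mathfrak a_U\to\mathfrak a_{\widetilde G}\to\mathfrak a_G\to\mathfrak b_U\to\mathfrak b_{\widetilde G}\to\mathfrak b_G\to0,\tag{4.2}$$
and likewise over each point of $C$. An additive character of $U_1$ or $U_0$ kills the image of Verschiebung. This image is $\{u=0\}$ or $\{v=0\}$ respectively, with quotient $\alpha_{p^2}$. So $\mathfrak a_{\widetilde G}$ has basis $u_i,u_i^p,v_j,v_j^p$. Since $\mathfrak a_U$ and $\mathfrak b_U$ have equal rank, every fibre of $G$ has at most $2r_1+2r_0$ linearly independent additive characters.

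Let $[\cdot]$ denote the Teichmüller lift. The locally defined homomorphism
$$(u_i^p,x_i^p)-\sum_j[\varphi_{ji}]\cdot(v_j^p,y_j):\ G\to W_2$$
has first component $c_i=0$. Its second component is therefore an additive character, of the form
$$z_i=x_i^p-\sum_j\varphi_{ji}^py_j+(\text{a polynomial in the }v_j^p).$$
By the monomial basis, the characters $u_i,v_j,v_j^p,z_i$ are linearly independent on every fibre. They attain the bound.

Thus the two-term complex $\ell_{G^D}^\vee$ has fibre cohomology of constant dimension. As $C$ is reduced, $\mathfrak a_G$ and $\mathfrak b_G$ are locally free, and our characters form a local basis of $\mathfrak a_G$. A change of trivialization of $\mathcal O(1)$ multiplies the displayed Witt vector by a Teichmüller lift, so $z_i$ transforms like $x_i^p$. Therefore
$$\mathfrak a_G=E_1\oplus E_0\oplus F^*E_0\oplus F^{2*}E_1.$$
The map $\partial$ is the identity on $E_1\oplus E_0$, zero on $F^*E_0$, and $-F^*\varphi:F^{2*}E_1\to F^{2*}E_0$ on the last summand. So $G$ is good and
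$$\ker\partial=F^*E_0\oplus F^*K.$$
By Lemma 3.1(c), $\mathcal H^1_{\rm dR}$ surjects onto $F^*K$, which has weight $p^2d$. The kernel is an extension of $F^*E_0$ by $\mathfrak n_G$. This kernel and $\mathfrak n_G,\omega_G,\mathfrak a_G$ are all $\ge\mu$.

It remains to treat $\mathfrak b_G$. In the original grading, the augmentation ideal of $U_i^D$ has strictly negative weights. So its algebra has generators and relations of negative weight, and $\mathfrak b_{U_i}=\mathfrak n_{U_i^D}^\vee$ has strictly positive weights. Hence $\mathfrak b_{\widetilde G}$ is a sum of positive powers of $\mathcal O(m_0)$ and $\mathcal O(m_1)$. By (4.2), $\mathfrak b_G\ge\mu$. ∎

## 5. Encoding the torsion modules

A subscript $w$ denotes the part of weight $w$.

**Proposition 5.1.** *There is a good graded group scheme $G/C$ with the following properties.*

*(a) For $i+j\le n$ and $m\le n$,*
$$\bigoplus_{w>0}H^1\big(C,\Phi^*(\mathcal H^{i,j-1}(G)_w)\big)\cong T^{i,j},\qquad \bigoplus_{w>0}H^1\big(C,\mathcal H^{m-1}_{\rm dR}(G)_w\big)\cong T^m.$$

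*(b) Let $E$ be any of the bundles $\Phi^*(\mathcal H^{i,j}(G)_w)$ or $\mathcal H^m_{\rm dR}(G)_w$. If $w>0$, then $H^1(C,E\otimes\Omega_C)=0$. If $w=0$, then $H^1(C,E)$ and $H^1(C,E\otimes\Omega_C)$ are free over $R$.*

*Proof.* **Step 1: index sets.** Decompose the modules $T^{i,j}$ with $i+j\le n$ and $T^m$ with $m\le n$ into nonzero cyclic summands, indexed by a finite set $\Sigma$. If $\Sigma$ is empty, take $G$ trivial. Otherwise attach to each $\sigma\in\Sigma$ an exponent $e_\sigma$ and a set $I_\sigma$ as follows.

- For a summand $R/t^{e_\sigma}$ of $T^{i,j}$, let $I_\sigma$ have $i$ elements of type $(1,0)$ and $j-1$ elements of type $(0,1)$.
- For a summand $R/t^{pe_\sigma}$ of $T^m$, let $I_\sigma$ have $m-1$ elements of type dR.

By conditions (1)–(3), this makes sense and each $I_\sigma$ is nonempty. Choose one element of each $I_\sigma$, called its *leader*. Put $I=\bigsqcup_\sigma I_\sigma$.

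Fix an integer $b>2|\Sigma|+2$. Give the non-leaders $\alpha\in I$ distinct positive powers of $b$ as labels $d_\alpha$. Label the leaders so that $\sum_{\alpha\in I_\sigma}d_\alpha=2$. For $J\subset I$ put $d_J=\sum_{\alpha\in J}d_\alpha$. We claim that
$$0\le d_J\le2\ \Longrightarrow\ J=\varnothing\ \text{ or }\ J=I_\sigma\text{ for some }\sigma.\tag{5.1}$$
Indeed, $d_J$ is twice the number of leaders in $J$, plus a sum of distinct positive powers of $b$ with coefficients in $\{0,\pm1\}$. These coefficients all vanish exactly when $J$ is a union of sets $I_\sigma$. Otherwise the sum is a nonzero multiple of $b$, and $d_J\notin[0,2]$. This proves (5.1).

**Step 2: vector bundles.** Put $c=p\max_\alpha|d_\alpha|$ and $\mu=(|I|+2)c+2p+1$. Choose $q\ge\mu+2c+2$ and
$$\xi\in H^1(C_0,\mathcal O(2-q))\qquad\text{with }F_{C_0}^*\xi\ne0.$$
This is possible for large $q$. The group is then nonzero, and the kernel of Frobenius on it is a quotient of $H^0(C_0,(F_*\mathcal O/\mathcal O)(2-q))$. The latter vanishes for large $q$ because $F_*\mathcal O/\mathcal O$ is locally free.

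Let $0\to\mathcal O(2)\to M_e\to\mathcal O(q)\to0$ be the extension on $C$ with class $t^e\xi$. Then $\Phi^*M_e$ and $F^*M_e$ are extensions of $\mathcal O(pq)$ by $\Omega_C$, with classes $t^eF_{C_0}^*\xi$ and $t^{pe}F_{C_0}^*\xi$. By Serre duality, cup product with $F_{C_0}^*\xi$ maps $H^0(C,\mathcal O(pq))$ onto $H^1(C,\Omega_C)=R$. Since $H^1(C,\mathcal O(pq))=0$, we get
$$H^1(C,\Phi^*M_e)\cong R/t^e,\qquad H^1(C,F^*M_e)\cong R/t^{pe}.\tag{5.2}$$

Put $K_\alpha=\mathcal O(d_\alpha)$ if $\alpha$ is not a leader, and $K_\alpha=M_{e_\sigma}(d_\alpha-2)$ if $\alpha$ is the leader of $I_\sigma$. Put $K_J=\bigotimes_{\alpha\in J}K_\alpha$. Then
$$K_J\ge d_J,\qquad K_{I_\sigma}\cong M_{e_\sigma},\qquad {\textstyle\bigwedge^2}K_\alpha\ge\mu.$$

**Step 3: the group.** Apply Proposition 4.1 to $(K_\alpha,d_\alpha,\mu)$, with the type of $\alpha$, to obtain $G_\alpha$. Let $G=\prod_{\alpha\in I}G_\alpha$.

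Fix one of the two cohomology theories. For Hodge cohomology, call the indices of types $(1,0)$ and $(0,1)$ *active*, and put $K'_J=K_J$. For de Rham cohomology, call the indices of type dR active, and put $K'_J=F^*K_J$.

For every $\alpha$ we have $\mathcal H^1(G_\alpha)\ge-c$. We also have $\bigwedge^2\mathcal H^1(G_\alpha)\ge\mu-c$. This is clear if $\alpha$ is inactive. If $\alpha$ is active, this bundle is an extension of $\bigwedge^2K'_\alpha$ by a quotient of $\ker(\mathcal H^1\to K'_\alpha)\otimes\mathcal H^1$.

By Lemma 3.1(a), $\mathcal H^2(G_\alpha)\ge\mu-c$. For $m\ge2$, the bundle $\mathcal H^m(G_\alpha)$ is a quotient of $(\mathcal H^2)^{\otimes k}$ or $(\mathcal H^2)^{\otimes k}\otimes\mathcal H^1$ with $k\ge1$. Hence it is $\ge\mu-2c$.

Thus $\mathcal H^*(G_\alpha)$ surjects onto $\mathcal O\oplus K'_\alpha$ if $\alpha$ is active, and onto $\mathcal O$ otherwise. In each degree the kernel is $\ge\mu-2c$ and the source is $\ge-c$. Tensoring these surjections gives a graded surjection
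$$\mathcal H^*(G)\longrightarrow\bigoplus_{J\subset\{\text{active indices}\}}K'_J.\tag{5.3}$$
In each degree its kernel is $\ge\mu-2c-|I|c=2p+1$. The summand $K'_J$ has degree $|J|$ and weight $p^2d_J$. In the Hodge case, its bidegree is the sum of the types of the elements of $J$.

By (4.1), the map (5.3) induces an isomorphism on $H^1$. This remains true after applying $\Phi^*$ or tensoring with $\Omega_C$. It therefore suffices to examine $\Phi^*K_J$ in the Hodge case and $F^*K_J$ in the de Rham case, for $d_J\ge0$. By (5.1) there are three possibilities.

- If $d_J\ge3$, the bundle is $\ge3p$. Neither it nor its twist by $\Omega_C$ has any $H^1$.
- If $J=I_\sigma$, then by (5.2) its $H^1$ is the cyclic summand $\sigma$, in the degree required by (a). Its twist by $\Omega_C$ is $\ge4p$ and has no $H^1$.
- If $J=\varnothing$, the bundle is $\mathcal O_C$, and $H^1(C,\mathcal O_C)$ and $H^1(C,\Omega_C)$ are free. This is the only case of weight zero. ∎

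## 6. A smooth stack with the prescribed torsion

We now introduce a variety whose cohomology discards the negative weights and counts each positive weight once.

Let $G$ be as in Proposition 5.1. Choose $l\ge2$ with $l>pw$ for every weight $w$ occurring in $\mathcal H^m_{\rm Hdg}(G)$ or $\mathcal H^m_{\rm dR}(G)$ with $m\le n$. Put $r=n+2$, and over $\mathbf F_p$ define
$$Y=\mathbf A^1\times(\mathbf A^r\smallsetminus0)\times(\mathbf A^r\smallsetminus0)\subset\mathbf A^{2r+1}.$$
Give the coordinates of the three factors degrees $1$, $l$ and $l+1$. The corresponding $\mathbf G_m$-action on $Y$ is free, and $Z=Y/\mathbf G_m$ is a smooth open subvariety of a weighted projective space. Let $\mathcal O_Z(w)$ be the line bundle of functions of degree $w$.

**Lemma 6.1.** *We have $H^0(Z,\mathcal O_Z)=\mathbf F_p$. For $j\le n$ and $0\ne w<l$,*
$$H^j(Z,\Omega^i_Z(w))=\begin{cases}\mathbf F_p&\text{if }i=j=0\text{ and }w>0,\\0&\text{otherwise.}\end{cases}$$

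*Proof.* The complement of $Y$ has codimension $n+2$. So for every $w$, the space $H^0(Z,\mathcal O(w))$ consists of the polynomials of degree $w$, and $H^j(Z,\mathcal O(w))=0$ for $0<j\le n$.

Put $\mathcal E=\mathcal O(-1)\oplus\mathcal O(-l)^r\oplus\mathcal O(-l-1)^r$. The Euler sequence $0\to\Omega^1_Z\to\mathcal E\to\mathcal O\to0$ gives a resolution
$$0\to\Omega_Z^i\to{\textstyle\bigwedge^i}\mathcal E\to\cdots\to\mathcal E\to\mathcal O\to0.$$
After twisting by $\mathcal O(w)$, its global sections compute $H^j(Z,\Omega^i_Z(w))$ for $j\le n$. For $w<0$ there are no sections. Suppose $0<w<l$, and let $x$ be the coordinate of degree one. The complex of sections is $\mathbf F_px^w$ if $i=0$. If $i>0$, it is the isomorphism $\mathbf F_px^{w-1}dx\to\mathbf F_px^w$. ∎

Put $S=C\times_{\mathbf F_p}Z$. For a graded sheaf $E$ on $C$, put
$$E^\sharp=\bigoplus_wE_w\boxtimes\mathcal O_Z(w).$$
Equivalently, we regard weight $w$ as degree $-w$ and descend along the $\mathbf G_m$-torsor $C\times Y\to S$. In the same way, a graded group scheme $G/C$ gives a group scheme $G^\sharp/S$.

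Let $\Psi=\Phi\times F_Z:S\to S$ be the relative Frobenius. Let
$$\mathcal X=B(\Psi^*G^\sharp)$$
be the classifying stack over $S$. It is smooth over $R$.

**Proposition 6.2.** *For $i+j\le n$ and $m\le n$,*
$$H^j(\mathcal X,\Omega^i_{\mathcal X})_{\rm tors}\cong T^{i,j},\qquad H^m_{\rm dR}(\mathcal X/R)_{\rm tors}\cong T^m.$$

*Proof.* The cover $\mathrm{GL}(\mathcal O_G)/G\to BG$ is smooth and $\mathbf G_m$-equivariant. Its Čech nerve consists of smooth affine $C$-schemes. The relative differential forms on this nerve give graded complexes on $C$ that compute $\mathcal H^{i,*}(G)$ and $\mathcal H^*_{\rm dR}(G)$. Applying $\sharp$ gives the corresponding complexes for $BG^\sharp\to S$.

A bounded below complex of quasi-coherent sheaves on $C$ whose cohomology sheaves are vector bundles is quasi-isomorphic to the sum of its shifted cohomology sheaves. Indeed, $\operatorname{Ext}^k$ between vector bundles on $C$ vanishes for $k\ge2$. We apply this to our complexes, weight by weight. Together with the Cartier isomorphism, the same fact gives
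$$\Phi_*\Omega^\bullet_{C/R}\simeq\mathcal O_C\oplus\Omega_C[-1].$$

For a smooth $S$-scheme $V$, put $V'=V\times_{S,\Psi}S$. Because $d\Psi=0$, the sheaf $\Omega^1_{V'/R}$ is canonically the direct sum of the pullbacks of $\Omega^1_{V/S}$ and $\Omega^1_{S/R}$. So the direct image of $\Omega^\bullet_{V'/R}$ on $V$ is the complex
$$\Omega^\bullet_{V/S}\otimes_{\mathcal O_S}\Psi_*\Omega^\bullet_{S/R},$$
functorially in $V$. Apply this to the Čech nerve above, twisted by $\sharp$. The projection and Künneth formulas give
$$R\Gamma(\mathcal X,\Omega^i)\simeq\bigoplus_{a+\epsilon+k=i}\ \bigoplus_{b,w}R\Gamma\big(C,\Phi^*(\mathcal H^{a,b}(G)_w)\otimes\Omega_C^\epsilon\big)\otimes_{\mathbf F_p}R\Gamma\big(Z,\Omega_Z^k(pw)\big)[-b],$$
$$R\Gamma_{\rm dR}(\mathcal X/R)\simeq\bigoplus_{\epsilon,b,w}R\Gamma\big(C,\mathcal H^b_{\rm dR}(G)_w\otimes\Omega_C^\epsilon\big)\otimes_{\mathbf F_p}R\Gamma\big(Z,\mathcal O(w)\otimes F_{Z*}\Omega_Z^\bullet\big)[-b-\epsilon].$$
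Here $\epsilon\in\{0,1\}$. In total degree at most $n$, only terms with $a+b\le n$, respectively $b\le n$, contribute. These terms have $pw<l$.

Consider the cohomology of the factors on $Z$ in degrees $\le n$. We use Lemma 6.1, together with the Cartier isomorphism on $Z$ for the second formula. For $w<0$ this cohomology vanishes. For $w>0$ it is a single copy of $\mathbf F_p$ in degree zero, with $k=0$ in the first formula.

The group $H^0$ of a vector bundle on $C$ is torsion-free. By Proposition 5.1(b), the terms with $w=0$ contribute no torsion, and neither do those with $w>0$ and $\epsilon=1$. The remaining torsion is exactly that of Proposition 5.1(a). ∎

Note that $\Psi^*G^\sharp=(G')^\sharp$, where $G'$ is $\Phi^*G$ with its weights multiplied by $p$. So the next section applies to $\mathcal X$.

## 7. Approximation by a smooth projective scheme

We keep $Y,Z,S$ as above, and write $\kappa$ for either $\mathbf F_p$ or $\operatorname{Frac}R$. Adapting [ABM, §5], call a map $\mathcal Y'\to\mathcal Y$ of smooth $R$-stacks of finite presentation an *$n$-equivalence* if
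$$\operatorname{Cone}\big(R\Gamma(\mathcal Y_\kappa,\Omega^i)\to R\Gamma(\mathcal Y'_\kappa,\Omega^i)\big)\in D^{\ge n-i}$$
for all $i$ and both $\kappa$. The condition is automatic for $i>n$. A composite of $n$-equivalences is an $n$-equivalence.

**Lemma 7.1.** *An $n$-equivalence induces isomorphisms on the torsion of $H^j(\Omega^i)$ for $i+j\le n$, and on the torsion of $H^m_{\rm dR}$ for $m\le n$.*

*Proof.* Let $K$ be a complex of $R$-modules with $K\otimes^L\kappa\in D^{\ge d}$ for both $\kappa$. The condition for $\mathbf F_p$ shows that $t$ is injective on $H^j(K)$ for $j\le d$. The condition for $\operatorname{Frac}R$ then gives $H^j(K)=0$ for $j<d$. So a map with cone $K$ is bijective on $H^j$ for $j<d$, and injective with torsion-free cokernel on $H^d$.

Apply this to the Hodge cones with $d=n-i$. By the Hodge filtration, it also applies to the de Rham cone with $d=n$. ∎

**Proposition 7.2.** *Let $G/C$ be any graded finite locally free commutative group scheme, and let $\mathcal X=BG^\sharp$. There is a family $X$ of dimension $n$, with very ample canonical bundle, and an $n$-equivalence $X\to\mathcal X$.*

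*Proof.* We use degrees, which are the negatives of weights. Put $\mathcal G=G\rtimes\mathbf G_m$, so that $\mathcal X=[(C\times Y)/\mathcal G]$, with $G$ acting trivially on $C\times Y$. By a *representation* we mean a vector bundle on the classifying stack $B\mathcal G$ over $C$. We use the following fact.

> $(*)$ Let $T$ be a $\mathcal G$-stable open subscheme of the total space of a representation. Then $\Omega^i_{[T/\mathcal G]}$ has a finite filtration with graded pieces $\mathcal F[-b]$, where $b\ge0$ and $\mathcal F$ is pulled back from a representation.

To see this, note that the frame bundle of a faithful representation presents $B\mathcal G$ as the quotient of a smooth algebraic space by some $\mathrm{GL}_N$. So $L_{B\mathcal G/R}$ is a complex of representations in cohomological degrees $0$ and $1$. The relative cotangent bundle of $[T/\mathcal G]\to B\mathcal G$ also comes from a representation. Now take exterior powers, using $\bigwedge^b(\mathcal F[-1])=(\operatorname{Sym}^b\mathcal F)[-b]$; compare [To, §§2–3].

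**Step 1: a vector bundle over $\mathcal X$.** Let $W_0$ be the total space of the graded regular representation of $G$, of rank $\rho$. Put $W=W_0^{\rho+n}$. The tuples that span $W_0$ form a $\mathcal G$-stable open subscheme $W^\circ$ on which $G$ acts freely. Its complement has codimension $n+1$ in every fibre over $C$.

Write $W=\operatorname{Spec}_C\operatorname{Sym}\mathcal W$. After twisting by a character of $\mathbf G_m$, we may assume that all degrees in $\mathcal W$ are at least $\lambda$, for any chosen $\lambda>0$. We claim that for large $\lambda$ the projection
$$\mathcal U:=[(Y\times W)/\mathcal G]\longrightarrow\mathcal X$$
is an $n$-equivalence.

Consider the cone of the map from $\Omega^i_{\mathcal X}$ to the direct image of $\Omega^i_{\mathcal U}$. It has a finite filtration whose graded pieces are direct sums of complexes
$$\Omega_{\mathcal X}^{i-a}\otimes{\textstyle\bigwedge^a}\mathcal W\otimes\operatorname{Sym}^e\mathcal W,\qquad a+e>0.$$
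By $(*)$, it suffices to prove $H^j(\mathcal X_\kappa,\mathcal F')=0$ for $j<n$, where $\mathcal F'=\mathcal F\otimes\bigwedge^a\mathcal W\otimes\operatorname{Sym}^e\mathcal W$. Here $\mathcal F$ ranges over finitely many representations that do not depend on $\lambda$.

Descent along $S\to\mathcal X$ computes this cohomology from that of the bundles $(\mathcal O_G^{\otimes k}\otimes\mathcal F')^\sharp$ on $S_\kappa$. For large $\lambda$, all weights in $\mathcal O_G^{\otimes k}\otimes\mathcal F'$ are negative, for all $k<n$ and all $a+e>0$. Lemma 6.1 and the Künneth formula then give the vanishing. Fix such a $\lambda$.

**Step 2: compactification.** Let $V=\mathbf A^{2r+1}\times W=\operatorname{Spec}_C\mathcal A$. This is a vector bundle over $C$, of rank $D$ say, whose coordinates all have positive degree. Put
$$\mathcal P=[(V\smallsetminus0)/\mathcal G],\qquad P=\operatorname{Proj}_C\mathcal A^G.$$
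The stack $\mathcal P$ is smooth over $R$ of relative dimension $D$. It contains $\mathcal U$ as an open substack whose complement has codimension $n+2$ in each fibre. By $(*)$ and the vanishing of local cohomology below the codimension,
$$\operatorname{Cone}\big(R\Gamma(\mathcal P_\kappa,\Omega^i)\to R\Gamma(\mathcal U_\kappa,\Omega^i)\big)\in D^{\ge n+1}.\tag{7.1}$$

We use the standard theory of quotients by finite locally free groups [SGA3, V, Théorème 4.1]. The algebra $\mathcal A^G$ is finitely generated, $\mathcal A$ is finite over it, and the quotient map is a $G$-torsor on the free locus. In particular $P$ is projective over $R$.

On $Y$ there are locally invertible homogeneous functions of degree one. Hence $(Y\times W^\circ)/G$ is a $\mathbf G_m$-torsor over an open subscheme $P^\circ\subset P$. The natural map $\mathcal P\to P$ is an isomorphism over $P^\circ$, and
$$P^\circ=[(Y\times W^\circ)/\mathcal G]\subset\mathcal U.$$
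Thus $P^\circ$ is smooth over $R$ of relative dimension $D$. The fibres of $P\smallsetminus P^\circ$ have dimension at most $D-n-1$.

**Step 3: vanishing.** Fix a projective embedding of $P$, and let $\mathcal L$ be the pullback of the hyperplane bundle to $\mathcal P$. We claim that every vector bundle $\mathcal F$ on $\mathcal P_\kappa$ satisfies
$$H^j(\mathcal P_\kappa,\mathcal F\otimes\mathcal L^{-d})=0\qquad\text{for }j<D\text{ and }d\gg0.\tag{7.2}$$

Put $\mathcal P_1=[(V\smallsetminus0)/\mathbf G_m]_\kappa$. The map $\mathcal P_1\to\mathcal P_\kappa$ is a finite flat cover, and the terms of its Čech nerve are finite flat over $\mathcal P_1$. By descent, it suffices to prove the same vanishing for every vector bundle $\mathcal F$ on $\mathcal P_1$.

Direct image along $\pi:\mathcal P_1\to\operatorname{Proj}\mathcal A_\kappa$ is exact. Over a small open $U\subset C_\kappa$, choose homogeneous linear coordinates $x_i$ on $V$. The substitution $x_i=y_i^{\deg x_i}$ defines a finite flat cover $\mathbf P_U^{D-1}\to\mathcal P_1|_U$. The monomial basis shows that $\mathcal O$ is a direct summand of the direct image of the structure sheaf of this cover.

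So $\pi_*\mathcal F$ is locally a direct summand of the direct image of a vector bundle on a smooth $D$-fold under a finite map. It therefore has depth $D$ at the closed points of its support. The same holds for its direct image on $P_\kappa$. Serre's vanishing theorem [Se, §74] says that for such a sheaf on projective space, sufficiently negative twists have no cohomology in degrees less than $D$. This proves (7.2).

Choose $d_0\ge 1$ so that (7.2) holds for all $d\ge d_0$, for both $\kappa$, and for the finitely many bundles supplied by $(*)$ for $\Omega^i_{\mathcal P}$ with $i\le n$. Then
$$R\Gamma(\mathcal P_\kappa,\Omega^i_{\mathcal P}\otimes\mathcal L^{-d})\ \text{ lies in degrees }\ge D\qquad(i\le n,\ d\ge d_0).\tag{7.3}$$
Enlarge $d_0$ so that $\Omega^D_{P^\circ/R}\otimes\mathcal L^{d_0-1}$ is globally generated on the quasi-projective scheme $P^\circ$.

**Step 4: cutting by hypersurfaces.** Poonen's Bertini theorem [Po, Theorem 1.2] provides hypersurfaces over $\mathbf F_p$, of arbitrarily large degree, that meet a given smooth quasi-projective subscheme transversally and avoid a given finite set of closed points outside it.

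Apply it $D-n$ times on the special fibre. At each step, avoid one point on every irreducible component of what remains of $P\smallsetminus P^\circ$. We obtain forms of degrees $\ge d_0$ whose common zero locus on the special fibre misses $P\smallsetminus P^\circ$ and is smooth of dimension $n$. Lift the forms to $R$, and let $X\subset P$ be their zero scheme.

By properness, $X\subset P^\circ$. By the Jacobian criterion, $X$ is smooth of relative dimension $n$ along its special fibre, and hence everywhere, again by properness. It is nonempty, since we have cut a projective scheme with fibres of dimension $D$ by $D-n$ hypersurfaces. By adjunction and the choice of $d_0$, its canonical bundle is very ample. Moreover, $X$ is also the zero locus of the same forms on $\mathcal P$.

**Step 5: the Lefschetz property.** We work over $\kappa$, with $i\le n$. The Koszul complex resolves the ideal $\mathcal I$ of $X$ in $\mathcal P$ by $D-n$ terms, each a sum of bundles $\mathcal L^{-d}$ with $d\ge d_0$. So (7.3) gives
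$$R\Gamma(\mathcal P,\Omega^i_{\mathcal P}\otimes\mathcal I)\in D^{\ge n+1},\qquad R\Gamma(X,\Omega^i_{P^\circ}|_X\otimes\mathcal L^{-d})\in D^{\ge n}\quad(d\ge d_0).\tag{7.4}$$
The conormal bundle $\mathcal N$ of $X$ in $P^\circ$ is a sum of such line bundles, and so are its divided powers $\Gamma^a\mathcal N$ for $a\ge1$. The conormal sequence gives an exact complex
$$0\to\Gamma^i\mathcal N\to\cdots\to\mathcal N\otimes\Omega^{i-1}_{P^\circ}|_X\to\Omega^i_{P^\circ}|_X\to\Omega^i_X\to0.$$
By (7.4), the two maps
$$R\Gamma(\mathcal P,\Omega^i_{\mathcal P})\to R\Gamma(X,\Omega^i_{P^\circ}|_X)\to R\Gamma(X,\Omega^i_X)$$
have cones in $D^{\ge n}$ and $D^{\ge n-i}$ respectively. Thus $X\to\mathcal P$ is an $n$-equivalence. By (7.1), so is $X\to\mathcal U$. By Step 1, so is $X\to\mathcal X$.

Finally, $H^0(X_\kappa,\mathcal O)=H^0(\mathcal X_\kappa,\mathcal O)=H^0(S_\kappa,\mathcal O)=\kappa$. Hence the fibres of $X$ are geometrically connected. ∎

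**End of the proof of Theorem A.** Apply Proposition 7.2 to the stack $\mathcal X$ of Proposition 6.2. By Lemma 7.1, the resulting family $X$ has the prescribed torsion for $i+j\le n$ and $m\le n$. Both the torsion modules of $X$ and the prescribed modules satisfy condition (1), so they agree in all degrees. ∎
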